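\documentclass[reqno, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm, hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\numberwithin{equation}{section}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Sharp Steklov bounds in every genus]
{Steklov eigenvalues of surfaces: sharp bounds in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an orientable surface of genus $\gamma$ with connected boundary, we show
that the supremum of the $k$-th Steklov eigenvalue over metrics of unit
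perimeter equals $2\pi(k+\gamma)$ for all $k\ge\gamma$. More generally, we find
all topologies and indices for which the Hersch--Payne--Schiffer--Karpukhin
inequality is sharp, and all those for which it is attained. The proofs use an
explicit double cover of the disk and a topological argument with partially
conjugated Blaschke products.
\end{abstract}
\maketitle

\section{Introduction and main results}
\subsection{Steklov spectrum}
Throughout the paper, $\Omega$ is a smooth, compact, connected, orientable
Riemannian surface of genus $\gamma$. Its boundary $M$ has $b\ge1$ components
and total length $\ell(M)$, and $\nu$ is the outward unit normal. The Steklov
eigenvalues
$$0=\sigma_0<\sigma_1\le\sigma_2\le\dots\nearrow\infty$$
are the numbers $\sigma$ for which the problem
\begin{equation}\label{stek}
\begin{cases}
\Delta u=0&\mbox{ in }\Omega,\\
\partial_\nu u=\sigma u&\mbox{ on }M
\end{cases}
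\end{equation}
has a nonzero solution. They are preserved by \emph{$\sigma$-isometries}, that
is, by conformal diffeomorphisms which are isometric along the boundary.

Girouard, Parnovski, Polterovich and Sher \cite{GPPS} proved that $\sigma_k$
differs by $\mathcal O(k^{-\infty})$ from the $k$-th eigenvalue of a union of
$b$ disks, and deduced that $b$ and the lengths of the boundary components can
be read from the spectrum. The genus does not enter these asymptotics. Our
purpose is to find exactly how far it can raise an individual eigenvalue.

\subsection{Sharp upper bounds}
For $k\ge1$, set
$$\sigma_k^*(\gamma,b)=\sup\,\sigma_k\,\ell(M),$$
the supremum being taken over all smooth metrics on $\Omega$. Weinstock
\cite{We} showed that $\sigma_1^*(0,1)=2\pi$. Hersch, Payne and Schiffer
\cite{HPS} obtained the bound $\sigma_k^*(0,1)\le 2\pi k$, which was proved to
be sharp by Girouard and Polterovich \cite{GP1}. Bounds for arbitrary topology
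were given in \cite{FS1} for $k=1$ and in \cite{GP2} for all $k$. The latter
were improved by Karpukhin \cite{Ka1} to
\begin{equation}\label{bound}
\sigma_k\,\ell(M)\le 2\pi(k+\gamma+b-1).
\end{equation}

Exact values are scarce. Apart from the disk, the only ones that we know of in
the literature are due to Fraser and Schoen \cite{FS2}, who maximized the first
eigenvalue on the annulus and on the M\"obius band. Our main result provides
exact values in \emph{every} genus, for all but finitely many $k$, and decides
completely when \eqref{bound} is sharp.

\begin{theorem}\label{thm:main}
For all integers $\gamma\ge0$ and $k\ge\max(\gamma,1)$,
$$\sigma_k^*(\gamma,1)=2\pi(k+\gamma).$$
In all other cases, that is, if $b\ge2$ or $k<\gamma$, one has
$\sigma_k^*(\gamma,b)<2\pi(k+\gamma+b-1)$.
\end{theorem}
\noindent The proof is given in Section \ref{sec:main}.

Thus a surface with connected boundary gains exactly $2\pi$ from each of its
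first $k$ handles, and strictly less from the next one. The maximizing
sequences that we construct degenerate into $k-\gamma$ disks and $\gamma$
copies of a surface of genus one, which we describe next.

\subsection{Maximizing metrics}
Let $a=\{a_1,a_2,a_3\}$ be a set of three points in the open unit disk $\DD$.
Consider the branched double cover of the closed disk
$$\Omega_a=\{(y,w)\in\CC^2:\ |y|\le1,\ w^2=(y-a_1)(y-a_2)(y-a_3)\},$$
endowed with any smooth conformal metric whose length element on the boundary
is $|dy|$. It has genus one and a single boundary component, of length $4\pi$.
The functions $y$ and $\bar y$ solve \eqref{stek} with $\sigma=1$. The issue is
whether $a$ can be chosen so that there is no smaller positive eigenvalue.

\begin{theorem}\label{thm:torus}
Let $a^0$ be the set of vertices of an equilateral triangle inscribed in the
circle $|y|=1/\sqrt2$. For $a=a^0$, and for all $a$ sufficiently close to
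$a^0$,
$$\sigma_1(\Omega_a)=\sigma_2(\Omega_a)=1<\sigma_3(\Omega_a).$$
In particular, $\sigma_1^*(1,1)=4\pi$.
\end{theorem}

The value $4\pi$, and the fact that double covers of the disk attain it, were
recently found numerically by Chen and Osting \cite{CO}. Our proof, presented
in Section \ref{sec:torus}, reduces the problem to a weighted inequality for
holomorphic functions on the disk and needs no computer assistance.

\begin{remark}
If $a$ and $a'$ are close to $a^0$, a $\sigma$-isometry from $\Omega_a$ to
$\Omega_{a'}$ pulls $y$ back to a linear combination of $y$ and $\bar y$ which
has modulus one on the boundary. Hence $a$ and $a'$ differ by a rotation or a
reflection of $\DD$. We therefore obtain a five-parameter family of distinct
maximizers, whereas on the disk, the annulus and the M\"obius band the
maximizer is unique up to scaling and $\sigma$-isometry \cite{We,FS2}.
\end{remark}

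It turns out that the disk and its double covers account for all cases of
equality.

\begin{theorem}\label{thm:equality}
Suppose that equality holds in \eqref{bound}. Then $k=b=1$ and $\gamma\le1$.
After rescaling, $\Omega$ is $\sigma$-isometric to the unit disk if
$\gamma=0$, and to one of the surfaces $\Omega_a$ if $\gamma=1$.
\end{theorem}

This was known for the disk (\cite{We} for $k=1$, \cite{GP1} for $k=2$ and
\cite{FS3} for $k\ge3$), and for $k=1$ in genus zero \cite{FS1}. The general
case is proved in Section \ref{sec:equality}, by an argument which also yields
\eqref{bound}. Together with Theorem \ref{thm:main}, it gives:

\begin{corollary}
On an orientable surface of genus $\gamma$ with connected boundary, no smooth
metric maximizes $\sigma_k\,\ell(M)$ if $k\ge\max(\gamma,2)$.
\end{corollary}

\subsection{Discussion}
Since $b$ and $\ell(M)$ are spectral invariants, \eqref{bound} can be viewed as
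a lower bound for the genus in terms of the spectrum. Our results show that
this lower bound can be exact, whatever the genus.

\begin{corollary}\label{cor:spectral}
For each $\gamma\ge1$, the orientable surface of genus $\gamma$ with connected
boundary carries a nonempty open set of metrics, none of which is Steklov
isospectral to an orientable surface of smaller genus. Moreover, an orientable
surface of genus at most one which is Steklov isospectral to $\Omega_{a^0}$ is
$\sigma$-isometric to some $\Omega_a$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:main}, the open condition
$\sigma_\gamma\,\ell(M)>2\pi(2\gamma-1)$ is satisfied by some metric. By
\cite{GPPS}, an isospectral surface has connected boundary of the same length,
so its genus is at least $\gamma$ by \eqref{bound}. The second statement
follows in the same way from Theorems \ref{thm:torus} and \ref{thm:equality}.
\end{proof}

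It is instructive to compare with the Laplacian on closed surfaces.
Theorem \ref{thm:torus} is a counterpart of the theorem of Nayatani and Shoda
\cite{NS}, conjectured in \cite{JLNNP}, that double covers of the sphere
maximize the first eigenvalue in genus two. The case $k=1$ of
Theorem \ref{thm:equality} corresponds to the strictness of the Yang--Yau
inequality in higher genus \cite{Ka2}. We know of no counterpart of
Theorem \ref{thm:main}: to our knowledge, all Laplace eigenvalues have been
maximized only on the sphere \cite{KNPP} and on the projective plane
\cite{Ka3}.

We do not compute $\sigma_k^*(\gamma,b)$ when $k<\gamma$ or $b\ge2$. In the
latter case there is a natural candidate for large $k$. Applying
Lemma \ref{lem:glue} to $\gamma$ copies of $\Omega_{a^0}$, to $b-1$ copies of
the critical catenoid (the maximizing annulus of \cite{FS2}) and to a suitable
number of disks, we get
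\begin{equation}\label{holes}
\sigma_k^*(\gamma,b)\ge 2\pi(k+\gamma)+(b-1)\bigl(\sigma_1^*(0,2)-2\pi\bigr),
\qquad k\ge\gamma+b-1.
\end{equation}
Hence the coefficients of $k$ and $\gamma$ in \eqref{bound} are optimal for
every $b$.

\begin{question}
Is \eqref{holes} always an equality?
\end{question}

\section{Proofs}
\subsection{Preliminaries}
Functions are complex-valued unless stated otherwise. We write
$E(u)=\int_\Omega|\nabla u|^2\,dA$ for the Dirichlet energy, which is
conformally invariant, and $s$ for the arclength on $M$, oriented as the
boundary of $\Omega$. Let $\phi_0,\phi_1,\dots$ be real eigenfunctions for
$\sigma_0,\sigma_1,\dots$, orthonormal in $L^2(M)$. For a given $k$, we call
$u$ \emph{admissible} if it is orthogonal in $L^2(M)$ to
$\phi_0,\dots,\phi_{k-1}$. An admissible function satisfies
\begin{equation}\label{var}
\sigma_k\int_M|u|^2\,ds\le E(u),
\end{equation}
with equality only if it solves \eqref{stek} with $\sigma=\sigma_k$.

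In a local holomorphic coordinate $z$, the energy density is
$2(|u_z|^2+|u_{\bar z}|^2)\,dA$, while
$d(\im\bar u\,du)=2(|u_z|^2-|u_{\bar z}|^2)\,dA$. Here and in similar
expressions $dA$ is the Euclidean area element of the coordinate $z$. By
Stokes' theorem,
\begin{equation}\label{energy}
E(u)=4\int_\Omega|u_{\bar z}|^2\,dA+\im\int_M\bar u\,du.
\end{equation}
This remains true for a multivalued function whose branches differ by constant
factors of modulus one, since all the integrands are then single-valued.

\subsection{Proof of Theorem \ref{thm:torus}}\label{sec:torus}
Set
$$\tau=\frac1{\sqrt8},\qquad R(z)=\frac{z^2-\tau}{1-\tau z^2}.$$
After a rotation, $a^0$ is the set of roots of $y^3+\tau$. The substitution
$w=z\sqrt{1+\tau y^3}$ identifies $\Omega_{a^0}$ with
$$\Omega=\{(y,z)\in\CC^2:\ |z|\le1,\ y^3=R(z)\}.$$
Thus $\Omega$ is also a cyclic triple cover of the $z$-disk, branched over
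$z=\pm\sqrt\tau$. Writing $z=e^{i\theta}$ on the boundary, we have
$ds=\frac13|R'|\,d\theta$. We will treat separately the three characters of the
deck group, using the following two inequalities.

\begin{lemma}\label{lem:invariant}
Let $u\in H^1(\DD)$ be a nonzero function with
$\int_0^{2\pi}u\,|R'|\,d\theta=0$. Then
$$\int_0^{2\pi}|u|^2|R'|\,d\theta<3\int_\DD|\nabla u|^2\,dA.$$
\end{lemma}

\begin{lemma}\label{lem:bergman}
Let $g\in L^2(\DD)$ be a nonzero holomorphic function. Then
$$\int_\DD|g|^2|R|^{-2/3}\,dA<2\int_\DD|g|^2\,dA.$$
\end{lemma}

We first show how they imply the theorem. Let $Q(u)=E(u)-\int_M|u|^2\,ds$. We
claim that $Q(u)\ge0$ for every $u\in C^\infty(\Omega)$ with $\int_Mu\,ds=0$,
with equality only if $u$ is a linear combination of $y$ and $\bar y$. Applied
to eigenfunctions, this gives $\sigma_1=\sigma_2=1<\sigma_3$.

Let $\omega=e^{2\pi i/3}$. The deck transformation $(y,z)\mapsto(\omega y,z)$
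preserves $Q$ and $ds$, so its three eigenspaces are orthogonal with respect to
the Hermitian form $Q$. It suffices to consider each of them. If $u$ is
invariant, it descends to the $z$-disk, and Lemma \ref{lem:invariant} says that
$Q(u)>0$ unless $u=0$. The other two eigenspaces are interchanged by complex
conjugation, so we may assume that $u(\omega y,z)=\omega u(y,z)$.

In this case $\varphi=u/y$ descends to a smooth function on
$\overline\DD\setminus\{\pm\sqrt\tau\}$. It is bounded, because $u$ vanishes at
the two ramification points, where $y$ is a local coordinate. Let $\varphi_n$
be its Fourier coefficients on the unit circle, and put
$$I=\int_\DD|R|^{2/3}|\varphi_{\bar z}|^2\,dA,\qquad
S_\pm=\sum_{n\ge1}n|\varphi_{\pm n}|^2.$$
On $M$ we have $\bar y\,dy=i\,ds$, whence
$\im\bar u\,du=|u|^2ds+\im\bar\varphi\,d\varphi$. By \eqref{energy},
\begin{equation}\label{Qformula}
\tfrac13Q(u)=4I-2\pi S_-+2\pi S_+.
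\end{equation}
The holomorphic function
$g(z)=\sum_{n\ge1}n\,\overline{\varphi_{-n}}\,z^{n-1}$ is smooth up to the
boundary. Since $\varphi$ is bounded, the points $\pm\sqrt\tau$ make no
contribution in Stokes' theorem, and we get
$$\int_\DD g\,\varphi_{\bar z}\,dA=\frac1{2i}\int_{\partial\DD}g\varphi\,dz
=\pi S_-=\int_\DD|g|^2\,dA.$$
If $S_->0$, the Cauchy--Schwarz inequality and Lemma \ref{lem:bergman} give
$$(\pi S_-)^2\le I\int_\DD|g|^2|R|^{-2/3}\,dA<2\pi S_-I.$$
Hence $4I>2\pi S_-$ and $Q(u)>0$. If $S_-=0$, then \eqref{Qformula} shows that
$Q(u)\ge0$, with equality only if $\varphi$ is holomorphic and constant on the
circle, that is, if $u$ is a multiple of $y$. This proves the claim.

For $a$ near $a^0$, choose diffeomorphisms of $\overline\DD$ which send $a^0$
to $a$, are translations near the points of $a^0$, equal the identity near the
circle, and tend to the identity in $C^1$ as $a\to a^0$. They lift to
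diffeomorphisms $\Omega_{a^0}\to\Omega_a$ which preserve $ds$ and change
Dirichlet energies by factors tending uniformly to one. By the min-max
principle, $\sigma_3(\Omega_a)>1$ for $a$ close to $a^0$. Since $1$ is an
eigenvalue of multiplicity at least two,
$\sigma_1(\Omega_a)=\sigma_2(\Omega_a)=1$. The last assertion of the theorem
now follows from \eqref{bound}. We turn to the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:invariant}]
As $|R'|$ is even in $z$, we may treat even and odd functions separately. If
$u$ is even, then $u=U\circ R$, where $U\in H^1(\DD)$ has mean zero on the
circle. Therefore
$$\int_0^{2\pi}|u|^2|R'|\,d\theta=2\int_0^{2\pi}|U|^2\,d\theta
\le2\int_\DD|\nabla U|^2\,dA=\int_\DD|\nabla u|^2\,dA.$$

Let $u$ be odd; we may assume that its boundary values are not zero. We use the
inner product of $L^2(d\theta/2\pi)$. On the circle, $|R'|=2P$ with
$$P(\theta)=\frac{1-\tau^2}{|1-\tau e^{2i\theta}|^2}
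=\sum_{j\in\ZZ}\tau^{|j|}e^{2ij\theta}\le\frac{1+\tau}{1-\tau}.$$
Write the boundary values of $u$ as $v+v_1$, where
$v=c_+e^{i\theta}+c_-e^{-i\theta}$ and $v_1$ contains only frequencies of
absolute value at least three. Set $X=\|v\|$ and $Y=\|v_1\|$. Then
$$\frac1{2\pi}\int_\DD|\nabla u|^2\,dA\ge X^2+3Y^2.$$
For $j\ge0$, the coefficient of $e^{\pm i(2j+1)\theta}$ in $Pv$ equals
$\tau^j(c_\pm+\tau c_\mp)$. Since $\sum_{j\ge1}\tau^{2j}=1/7$, it follows that
$$\langle Pv,v\rangle\le(1+\tau)X^2,\qquad
|\langle Pv,v_1\rangle|\le\frac{1+\tau}{\sqrt7}\,XY.$$
Using $\tau<0.36$, we obtain
\begin{align*}
\frac3{2\pi}\int_\DD|\nabla u|^2\,dA-2\langle Pu,u\rangle
&\ge(1-2\tau)X^2-\frac{4(1+\tau)}{\sqrt7}XY
+\Bigl(9-2\,\frac{1+\tau}{1-\tau}\Bigr)Y^2\\
&\ge0.28\,X^2-2.1\,XY+4.75\,Y^2.
\end{align*}
The last form is positive definite, as $2.1^2=4.41<5.32=4\cdot0.28\cdot4.75$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bergman}]
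Let $T(\xi)=(\tau-\xi)/(1-\tau\xi)$. This is an involution of $\DD$, and
$R(z)=-T(z^2)$. Write $g(z)=zg_0(z^2)+g_1(z^2)$ and set
$h_j=(g_j\circ T)\,T'$. The odd and even parts of $g$ are orthogonal for any
even weight, so the substitution $z^2=T(\xi)$ gives
$$\int_\DD\bigl(2-|R|^{-2/3}\bigr)|g|^2\,dA
=\frac12\sum_{j=0}^1\int_\DD\bigl(2-r^{-2/3}\bigr)|h_j|^2|T|^{-j}\,dA,
\qquad r=|\xi|.$$
By our choice of $\tau$, the factor $2-r^{-2/3}$ changes sign exactly at
$r=\tau$. Since $1\le|T|^{-j}\le|T|^{-1}$, it is enough to prove that
$J_-<J_+$ for every nonzero $h=\sum c_n\xi^n\in L^2(\DD)$, where
$$J_-=\frac1{2\pi}\int_{r<\tau}\bigl(r^{-2/3}-2\bigr)\frac{|h|^2}{|T|}\,dA,
\qquad
J_+=\frac1{2\pi}\int_{\tau<r<1}\bigl(2-r^{-2/3}\bigr)|h|^2\,dA.$$

We have $J_+=\sum\lambda_n|c_n|^2$ with
$\lambda_n=\int_\tau^1(2-r^{-2/3})r^{2n+1}dr$. Here $\lambda_0=5/16$. For
$n\ge1$, extending the integral to $[0,1]$ decreases it, so
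$$(n+1)\lambda_n\ge1-\frac{n+1}{2n+4/3}\ge\frac25>\frac5{16}.$$
The Cauchy--Schwarz inequality now yields
\begin{equation}\label{pointwise}
|h(\xi)|^2\le\sum_{n\ge0}\frac{|c_n|^2}{n+1}\,\sum_{n\ge0}(n+1)r^{2n}
\le\frac{16}5\,\frac{J_+}{(1-r^2)^2}.
\end{equation}
Next, $|T|^{-2}=1+(1-\tau^2)(1-r^2)|\xi-\tau|^{-2}$. The mean value of this
function over a circle of radius $r<\tau$ is
$$1+\frac{(1-\tau^2)(1-r^2)}{\tau^2-r^2}=\frac{1-2r^2+\tau^2r^2}{\tau^2-r^2}
\le\frac{1-r^2}{\tau^2-r^2},$$
and the mean value of $|T|^{-1}$ is at most the square root of this quantity.
We combine this with \eqref{pointwise}, use $1-r^2\ge7/8$, and substitute
$r=\tau t^{3/2}$:
$$\frac{J_-}{J_+}\le\frac{16}5\Bigl(\frac87\Bigr)^{3/2}
\int_0^\tau\frac{(r^{-2/3}-2)\,r\,dr}{\sqrt{\tau^2-r^2}}
=\frac{16}5\Bigl(\frac87\Bigr)^{3/2}\,3\tau
\int_0^1\frac{t(1-t)}{\sqrt{1-t^3}}\,dt.$$
Since $1-t^3\ge3t(1-t)$ on $[0,1]$, the last integral does not exceed
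$\frac1{\sqrt3}\int_0^1\sqrt{t(1-t)}\,dt=\frac{\pi}{8\sqrt3}$. Consequently,
$$\Bigl(\frac{J_-}{J_+}\Bigr)^2\le\frac{768\,\pi^2}{8575}
<\frac{7680}{8575}<1,$$
as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equality}}\label{sec:equality}
Disconnected boundaries are excluded by examining the case of equality in the
method of conjugate harmonic functions of \cite{HPS,Ka1}.

\begin{lemma}\label{lem:holes}
If $b\ge2$, then $\sigma_k\,\ell(M)<2\pi(k+\gamma+b-1)$.
\end{lemma}
\begin{proof}
Rescale so that $\sigma_k=1$, and suppose that
$\ell(M)\ge2\pi(k+\gamma+b-1)$. Let $M_j$ be the components of $M$, let
$\ell_j$ be their lengths, and put $n_j=\lfloor\ell_j/2\pi\rfloor$. Consider
the real harmonic functions $v$ whose restriction to each $M_j$ is a
trigonometric polynomial of degree at most $n_j$ in $2\pi s/\ell_j$. They form
a space of dimension $2\sum n_j+b$ and satisfy $\|\partial_sv\|\le\|v\|$ in
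$L^2(M)$.

Let $W$ be the real vector space of admissible holomorphic functions
$f=v+iv^*$ with $v$ as above. The existence of a single-valued conjugate $v^*$
imposes $2\gamma+b-1$ linear conditions, the conjugate contains one free
constant, and admissibility imposes $2k$ real conditions. Hence
\begin{equation}\label{dimW}
\dim W\ge2\Bigl(\sum n_j+1-\gamma-k\Bigr).
\end{equation}
For $f\in W$ we have $E(v)=E(v^*)$ and $\partial_\nu v^*=-\partial_sv$. By
\eqref{var},
$$E(v^*)=-\int_Mv^*\partial_sv\,ds\le\|v^*\|\,\|\partial_sv\|
\le\|v^*\|\,\|v\|\le E(v^*).$$
So equality holds throughout, and $\|v\|^2=\|v^*\|^2=E(v)$. This forces
$v^*=-\partial_sv$ and $\partial_s^2v=-v$. Thus $f=c_je^{is}$ on $M_j$, where
$c_j=0$ unless $\ell_j=2\pi n_j$. A holomorphic function which vanishes on a
boundary component is zero, so each of the maps $f\mapsto c_j$ is injective on
$W$.

If $\ell_j=2\pi n_j$ for all $j$, we get $\dim W\le2$, while \eqref{dimW} gives
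$\dim W\ge2b$. Otherwise $W=0$, while
$\sum n_j>\ell(M)/2\pi-b\ge k+\gamma-1$, and \eqref{dimW} gives $\dim W>0$.
Both cases are contradictory.
\end{proof}

From now on, $M$ is connected. Let $\hO=\Omega/M$ be the closed oriented
surface of genus $\gamma$ obtained by collapsing $M$ to a point, denoted by
$\infty$. For an interior point $p$, let $G_p$ be the Dirichlet Green function,
with singularity $-\log|z-p|$, and let $G_p^*$ be its multivalued harmonic
conjugate. The \emph{Blaschke factor}
$$B_p=\exp(-G_p-iG_p^*)$$
is a multivalued holomorphic function, defined up to a constant of modulus one.
It has a simple zero at $p$, its modulus is less than one in the interior and
equal to one on $M$, and its argument increases by $2\pi$ along $M$. In
particular, it is single-valued near $M$. Continuation along a loop multiplies
$B_p$ by a constant, and these constants define a character
$$\chi_p\in\TT=\operatorname{Hom}\bigl(H_1(\Omega;\ZZ),U(1)\bigr)
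\cong U(1)^{2\gamma}.$$
We set $B_\infty=1$ and $\chi_\infty=1$.

Our test functions are products of $d=k+\gamma$ Blaschke factors, of which $m$
are conjugated:
\begin{equation}\label{product}
u=\overline HF,\qquad H=B_{p_1}\cdots B_{p_m},\qquad
F=B_{p_{m+1}}\cdots B_{p_d},\qquad p_i\in\hO.
\end{equation}
There are $2d$ real parameters, which matches the $2\gamma$ conditions for $u$
to be single-valued and the $2k$ conditions for it to be admissible. The
purpose of the conjugation is that it strictly lowers the energy.

\begin{lemma}\label{lem:energy}
The function \eqref{product} satisfies $E(u)\le2\pi d$. The inequality is
strict if $0<m<d$, or if $p_i=\infty$ for some $i$.
\end{lemma}

\begin{lemma}\label{lem:degree}
Let $K_m$ be the coefficient of $t^k$ in $(1+t)^{d-m}(1-t)^m$. If $K_m\ne0$,
then there exist $p_1,\dots,p_d\in\hO$ for which the function \eqref{product}
is single-valued and admissible.
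\end{lemma}

Let us deduce the theorem from these lemmas. Since $|u|=1$ on $M$, they imply,
together with \eqref{var}, that whenever $K_m\ne0$,
\begin{equation}\label{chain}
\sigma_k\,\ell(M)\le E(u)\le2\pi(k+\gamma).
\end{equation}
As $K_0=\binom dk\neq0$, this proves \eqref{bound} for $b=1$. Moreover,
$$K_1=\binom{d-1}k-\binom{d-1}{k-1}=\frac{\gamma-k}d\binom dk.$$
If $k\ne\gamma$ and $d\ge2$, the choice $m=1$ therefore makes \eqref{chain}
strict. If $k=\gamma\ge2$, the choice $m=2$ does so, because in this case
$d\ge4$ and
$$K_2=2\binom{2k-2}k-2\binom{2k-2}{k-1}\ne0.$$

Hence equality in \eqref{bound} requires $k=1$ and $\gamma\le1$. Assume that it
holds, rescale so that $\sigma_1=1$, and take $m=0$. Both inequalities in
\eqref{chain} are then equalities. By the second one, $u$ is a proper
holomorphic map of degree $d$ onto $\overline\DD$. By the first one, $u$ is an
eigenfunction, so $-i\partial_su=\partial_\nu u=u$ and $ds=|du|$ on $M$. If
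$\gamma=0$, then $d=1$ and $u$ is a $\sigma$-isometry. If $\gamma=1$, then
$d=2$, and by the Riemann--Hurwitz formula $u$ has three branch values
$a_1,a_2,a_3\in\DD$. It thus lifts to a $\sigma$-isometry $\Omega\to\Omega_a$.
This establishes Theorem \ref{thm:equality}, subject to the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Let $n_F$ and $n_H$ be the numbers of factors of $F$ and $H$ with
$p_i\ne\infty$. Applying \eqref{energy} to $H$ and to $\overline H$, we find
$$2\pi n_H=E(H)=E(\overline H)=4\int_\Omega|H_z|^2\,dA-2\pi n_H.$$
Since $|u_{\bar z}|=|F|\,|H_z|$, another application of \eqref{energy} gives
\begin{align*}
E(u)&=4\int_\Omega|F|^2|H_z|^2\,dA+2\pi(n_F-n_H)\\
&=2\pi(n_F+n_H)-4\int_\Omega\bigl(1-|F|^2\bigr)|H_z|^2\,dA.
\end{align*}
If some $p_i=\infty$, then $n_F+n_H<d$. If not, and $0<m<d$, then both $F$ and
$H$ are nonconstant and the last integral is positive.
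\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:degree}]
We first describe how the character and the boundary values of a single factor
depend on $p$, and then compute an intersection number on $\hO^d$.

\smallskip
\emph{Step 1: the characters.} For a smooth simple closed curve $c$ in the
interior of $\Omega$ and $p\notin c$, we have $\chi_p(c)=e^{2\pi ih_c(p)}$,
where
$$h_c(p)=-\frac1{2\pi}\int_cdG_p^*.$$
The function $h_c$ is continuous off $c$, tends to zero as $p\to M$, and jumps
by $\pm1$ across $c$. Hence $\chi:\hO\to\TT$ is continuous. Furthermore, as $p$
runs along a loop $c'$, the winding number of $\chi_p(c)$ is the intersection
number of $c$ and $c'$, up to a sign fixed by the orientation conventions.
Choose coordinates on $\TT$ by means of a symplectic basis of
$H_1(\Omega;\ZZ)=H_1(\hO;\ZZ)$. By Poincar\'e duality, $\chi$ pulls the
corresponding generators of $H^1(\TT;\ZZ)$ back to a symplectic basis
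$\alpha_1,\beta_1,\dots,\alpha_\gamma,\beta_\gamma$ of $H^1(\hO;\ZZ)$. That is,
\begin{equation}\label{cup}
\alpha_l\alpha_n=\beta_l\beta_n=0,\qquad\alpha_l\beta_n=\delta_{ln}\eta,
\end{equation}
where $\eta$ is a generator of $H^2(\hO;\ZZ)$.

\smallskip
\emph{Step 2: the boundary values.} Parametrize $M$ by $s\in[0,\ell)$, where
$\ell=\ell(M)$. For $0<s<\ell$, define a function on $M$ by
$$\kappa_s(s')=\begin{cases}2\pi s'/\ell,&s'<s,\\
2\pi s'/\ell-2\pi,&s'\ge s.\end{cases}$$
It is continuous on $M\setminus\{s\}$, so its harmonic extension
$\hat\kappa_s$ is continuous on $\Omega\setminus\{s\}$. For $p\in\Omega$, put
$$f_p(s)=\exp\bigl(i\hat\kappa_s(p)\bigr).$$
By dominated convergence, $p\mapsto f_p$ is a continuous map from the whole of
$\Omega$ to $L^2(M)$. If $p$ is an interior point, the Poisson formula
$\hat\kappa_s(p)=-\frac1{2\pi}\int_M\kappa_s\,\partial_\nu G_p$ gives
$$\partial_s\hat\kappa_s(p)=-\partial_\nu G_p(s)=-\partial_sG_p^*(s).$$
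So $f_p$ is a constant multiple of $B_p|_M$. If $p=s'\in M$, then $f_p$ is the
constant function $e^{2\pi is'/\ell}$.

It follows that the lines $\CC f_p=\CC B_p|_M\subset L^2(M)$ form a complex line
bundle $\LL$ over $\hO$. This bundle is obtained from the trivial bundle over
$\Omega$ by identifying the fibres over $M$ by means of the function
$e^{2\pi is'/\ell}$, whose winding number is one. Therefore
$c_1(\LL)=\pm\eta$.

\smallskip
\emph{Step 3: the obstruction.} Set $\varepsilon_i=-1$ for $i\le m$ and
$\varepsilon_i=1$ for $i>m$. On $Z=\hO^d$, we use a superscript $(i)$ for the
pullback from the $i$-th factor. The function \eqref{product} is single-valued
exactly when the map
$$\mu:Z\to\TT,\qquad\mu(p_1,\dots,p_d)=\prod_i\chi_{p_i}^{\varepsilon_i},$$
takes the value $1$. At every point of $Z$, its boundary values span the line
$\CC\prod_if_{p_i}^{\varepsilon_i}\subset L^2(M)$. Since $|f_p|=1$, these lines
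depend continuously on the point and form a bundle $\mathcal N$ isomorphic to
$\bigotimes_i(\LL^{(i)})^{\varepsilon_i}$. The functionals
$f\mapsto\int_Mf\phi_j\,ds$, $0\le j<k$, define a continuous section $\Psi$ of
$(\mathcal N^*)^{\oplus k}$. We need a point at which $\mu=1$ and $\Psi=0$.

Suppose that there is none, so that the open sets $U=\{\Psi\ne0\}$ and
$V=\{\mu\ne1\}$ cover $Z$. The Euler class of $(\mathcal N^*)^{\oplus k}$,
$$e=\pm\Bigl(\sum_i\varepsilon_i\eta^{(i)}\Bigr)^k
=\pm k!\sum_{|A|=k}\ \prod_{i\in A}\varepsilon_i\eta^{(i)},
\qquad A\subset\{1,\dots,d\},$$
restricts to zero on $U$. The pullback under $\mu$ of the top cohomology class
of $\TT$,
$$\Theta=\prod_{l=1}^\gamma\Bigl(\sum_i\varepsilon_i\alpha_l^{(i)}\Bigr)
\Bigl(\sum_i\varepsilon_i\beta_l^{(i)}\Bigr),$$
restricts to zero on $V$. (If $\gamma=0$, then $\Theta=1$ and $V$ is empty.)
Hence $e\,\Theta$ lies in the image of $H^{2d}(Z,U\cup V)=0$, and
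$e\,\Theta=0$.

On the other hand, fix $A$ and multiply $\prod_{i\in A}\eta^{(i)}$ by the
expansion of $\Theta$. By \eqref{cup}, a term survives only if each of the
$\gamma$ indices $i\notin A$ receives exactly one pair
$\alpha_l^{(i)}\beta_l^{(i)}$. There are $\gamma!$ such terms, and each has
coefficient $\prod_{i\notin A}\varepsilon_i^2=1$. Thus
$$e\,\Theta=\pm k!\,\gamma!\Bigl(\sum_{|A|=k}\prod_{i\in A}\varepsilon_i\Bigr)
\eta^{(1)}\cdots\eta^{(d)}
=\pm k!\,\gamma!\,K_m\,\eta^{(1)}\cdots\eta^{(d)}\ne0,$$
a contradiction.
\end{proof}

\begin{remark}
For $\gamma=m=0$ and $k=1$, Lemma \ref{lem:degree} is the centre of mass
normalization of Szeg\H{o} \cite{Sz}, on which Weinstock's proof relies. The
idea of making a Blaschke product single-valued by a degree argument for the
Abel--Jacobi map is taken from the work of Gabard \cite{Ga} on Ahlfors maps.
These maps were first applied to the Steklov problem in \cite{FS1}.
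\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}
The lower bound comes from a gluing construction, versions of which appear in
\cite{GP1,Pe,FS3}. We give a short proof of the form that we need.

\begin{lemma}\label{lem:glue}
For $i=1,\dots,k$, let $\Omega_i$ be a surface of genus $\gamma_i$ whose
boundary $M_i$ has $b_i$ components, and suppose that $\sigma_1(\Omega_i)=1$.
If $\gamma=\sum\gamma_i$ and $b-1=\sum(b_i-1)$, then
$$\sigma_k^*(\gamma,b)\ge\sum_i\ell(M_i).$$
\end{lemma}
\begin{proof}
Fix $\epsilon>0$. Join $\Omega_i$ to $\Omega_{i+1}$ by a strip for each $i<k$,
using attaching arcs of total length less than $\epsilon$. Rounding the corners
from the outside and extending the metrics smoothly, we obtain a connected
orientable surface $\Omega$ of genus $\gamma$ with $b$ boundary components,
which contains disjoint isometric copies of the $\Omega_i$. Choose a smooth
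function $0\le\rho\le1$ on $M=\partial\Omega$, supported in
$M\cap\bigcup M_i$, with $\int_M\rho\,ds>\sum\ell(M_i)-2\epsilon$. For
$\delta>0$, change the metric conformally so that the length element on $M$
becomes $(\rho+\delta)\,ds$.

The functions $u\in H^1(\Omega)$ with $\int_{M_i}u\,ds=0$ for all $i$ form a
closed subspace of codimension $k$ containing no nonzero constants. By the
Poincar\'e and trace inequalities, $\int_M|u|^2ds\le CE(u)$ on this subspace,
with $C$ independent of $\delta$. Since $\sigma_1(\Omega_i)=1$,
$$\int_M|u|^2(\rho+\delta)\,ds\le\sum_i\int_{M_i}|u|^2\,ds+C\delta E(u)
\le(1+C\delta)E(u).$$
By the max-min principle, the new metric has $\sigma_k\ge(1+C\delta)^{-1}$. We
conclude by letting $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

Let $k\ge\max(\gamma,1)$. By Theorem \ref{thm:torus}, we may apply the lemma to
$\gamma$ copies of $\Omega_{a^0}$ and $k-\gamma$ unit disks. This gives
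$$\sigma_k^*(\gamma,1)\ge4\pi\gamma+2\pi(k-\gamma)=2\pi(k+\gamma),$$
and the first assertion of Theorem \ref{thm:main} follows from \eqref{bound}.

For the second assertion, we must pass from a strict inequality for each metric
to a strict inequality for the supremum. We use the following consequence of
the existence theorem of Petrides, which states that a smooth maximizer exists
as soon as the supremum exceeds the values obtained by splitting the surface or
by simplifying its topology.

\begin{theorem}[\cite{Pe}]\label{thm:petrides}
Suppose that $\sigma_k^*(\gamma,b)$ is not attained by a smooth metric. Then
there are finitely many triples $(k_i,\gamma_i,b_i)\ne(k,\gamma,b)$ of integers
$k_i,b_i\ge1$, $\gamma_i\ge0$, such that
$$\sum k_i=k,\qquad\sum\gamma_i\le\gamma,\qquad
\sum(\gamma_i+b_i-1)\le\gamma+b-1,$$
and $\sigma_k^*(\gamma,b)\le\sum\sigma_{k_i}^*(\gamma_i,b_i)$.
\end{theorem}

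We claim that $\sigma_k^*(\gamma,b)=2\pi(k+\gamma+b-1)$ implies $b=1$ and
$k\ge\gamma$. If not, take a counterexample for which $k+2\gamma+b$ is minimal.
By Theorem \ref{thm:equality}, the supremum is not attained.
Theorem \ref{thm:petrides} and \eqref{bound} then give
$$2\pi(k+\gamma+b-1)\le\sum\sigma_{k_i}^*(\gamma_i,b_i)
\le2\pi\sum(k_i+\gamma_i+b_i-1)\le2\pi(k+\gamma+b-1).$$
Hence \eqref{bound} is sharp for each of the triples $(k_i,\gamma_i,b_i)$, and
$\sum(\gamma_i+b_i-1)=\gamma+b-1$. For each $i$ we have $k_i\le k$,
$\gamma_i\le\gamma$ and $\gamma_i+b_i\le\gamma+b$, and at least one of these
inequalities is strict. By minimality, $b_i=1$ and $k_i\ge\gamma_i$. It follows
that
$$\gamma+b-1=\sum\gamma_i\le\min(\gamma,k).$$
So $b=1$ and $k\ge\gamma$, contrary to our assumption. This proves the claim,
and with it Theorem \ref{thm:main}. \qed

\end{document}
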